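\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathfrak X}
\newcommand{\HH}{\ddot H}
\newcommand{\V}{\ddot V}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\widehat{\mathcal J}}
\newcommand{\Cat}{\mathcal O^{ss}_\kappa}
\newcommand{\alsm}{\widehat{\lambda/\mu}}

\begin{document}
\title[Sorted weights and double affine Hecke algebras]{Sorted weights and
irreducible semisimple representations of the double affine Hecke algebra
of type $A$}
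\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cherednik and Suzuki--Vazirani that
periodic skew diagrams classify the irreducible $\X$-semisimple
representations of the double affine Hecke algebra of type $A$.

Every such representation has a weight whose entries never rise by more than
one. It is shown that the maximal increasing strings of this weight are the
rows of the diagram, so that the other weights need not be described in
advance.
\end{abstract}
\maketitle

\section{Introduction}

In Young's seminormal form, a representation of the symmetric group has a
basis indexed by standard tableaux, and the contents of a tableau are the
eigenvalues of a commuting family of operators. For the affine Hecke algebra
of $GL_n$ with generic parameter, the same formulas applied to skew diagrams
give all irreducible modules on which this family is diagonalizable
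\cite{Ch1,Ra}.

The double affine Hecke algebra $\HH_n(q)$ has a similar commutative
subalgebra $\F[\X]$, which contains a central element $\xi$. Suppose that $q$
is not a root of $1$ and that $\kappa$ is a positive integer. Consider the
irreducible modules on which $\xi$ acts by $q^\kappa$ and $\F[\X]$ acts
diagonally with integral weights. Cherednik \cite{Ch2} announced that they
correspond to periodic skew diagrams up to diagonal shift. Suzuki and Vazirani
\cite{SV} constructed them on standard tableaux and proved the classification
in detail. It can also be approached through the classification of a larger
class of simple modules in \cite{Su,Va}.

The aim of this paper is to give a shorter proof of the results of \cite{SV}
on construction, irreducibility and classification. The proof in \cite{SV}
shows that every weight satisfies an interlacing condition, and builds a
diagram from an arbitrary such weight, one diagonal at a time. It describes
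the standard tableaux by inversion sets, and then writes down an isomorphism
with normalized intertwining operators. The finite analogues in \cite{KR,Ma}
pass through an interlacing condition as well.

We work with one well chosen weight. A weight is a sequence of integers, and
two neighbouring entries that differ by at least $2$ may be exchanged. We make
such exchanges until no entry exceeds its predecessor by more than $1$, and
cut the resulting \emph{sorted} weight into strings $p,p+1,\dots,r$. The first
entries of successive strings decrease, and so do the last entries, since
otherwise further exchanges would produce a forbidden pattern $p,p\pm1,p$.
These inequalities say exactly that the strings are the rows of a skew
diagram. The same sorting shows that the diagram is unique and that its module
is irreducible. We need no interlacing condition, root system, intertwining
operator or basis theorem. The only result that we quote is the word property
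of the affine symmetric group.

Several ingredients have precedents. Admissible exchanges and the forbidden
patterns are familiar from \cite{OV,Ra,SV,KR}, and sorting a tableau into the
row reading tableau is classical (see e.g.\ \cite{Ma}). Our sorted weights are
a periodic counterpart of Jones's normal form for Temperley--Lieb words
\cite{Jo}; such words are related to skew diagrams in \cite{BJS}. Weights made
of increasing strings also occur in \cite{Ru}, and as the generating weights
of induced modules in \cite{Su}. Proposition~\ref{pr;cyclic} adapts a
word-shortening argument from \cite[\S3.1]{KR}, and our check of the braid
relation is a variant of the usual leading term argument for intertwining
operators. Our contribution is to obtain the periodic classification directly
from the sorted weight.

The paper is arranged as follows. Section~\ref{sec;weyl} fixes notation for
the affine Weyl group and shows that weights can be sorted.
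Section~\ref{sec;diagrams} is combinatorial; its main point is
Proposition~\ref{pr;key}, which reads a diagram off a sorted weight. In
Section~\ref{sec;reps} we prove two general facts on $\X$-semisimple modules,
construct the module of a diagram, and deduce the classification
(Corollary~\ref{cor;main}).

\section{The affine Weyl group and weights}\label{sec;weyl}

We fix integers $n\geq2$ and $\kappa\geq1$. We write
$[i,j]=\{i,i+1,\dots,j\}$, and all congruences are modulo $n$.

\subsection{Affine permutations}

For $i\in\Z$, let $s_i=s_{i+n}$ be the permutation of $\Z$ that exchanges
$i+kn$ and $i+1+kn$ for every $k\in\Z$. Put $\pi(j)=j+1$. These permutations
generate the extended affine Weyl group $\dot W$. Note that
\begin{equation}\label{eq;order}
j<j'\ \text{ and }\ s_i(j)>s_i(j')
\quad\Longleftrightarrow\quad j\equiv i\ \text{ and }\ j'=j+1 .
\end{equation}
For $n\geq3$, a \emph{braid move} on a word in the $s_i$ is a substitution
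$s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$, or
$s_is_j\leftrightarrow s_js_i$ with $j\not\equiv i\pm1$. For $n=2$ there are
no braid moves.

\begin{lemma}\label{lem;word}
Suppose that $s_{i_k}\cdots s_{i_1}\pi^r=1$. Then $r=0$. If $k>0$, braid moves
transform $s_{i_k}\cdots s_{i_1}$ into a word with two equal adjacent letters.
\end{lemma}
\begin{proof}
Each $s_i$ preserves the sum of any complete system of residues, whereas
$\pi^r$ adds $rn$ to it. Hence $r=0$. The second statement is Tits's word
property for the Coxeter group $\langle s_0,\dots,s_{n-1}\rangle$ of type
$A_{n-1}^{(1)}$; see \cite[Theorem~3.3.1 and \S8.3]{BB}.
\end{proof}

\subsection{Sorted weights}

Put
$$P_\kappa=\{F:\Z\to\Z\mid F(i+n)=F(i)-\kappa\text{ for all }i\}.$$
The group $\dot W$ acts on $P_\kappa$ by $wF=F\circ w^{-1}$. Each
$F\in P_\kappa$ is injective on every residue class, so its fibres are finite.
Put
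$$d_i(F)=F(i)-F(i+1).$$

\begin{definition}
The reflection $s_i$ is \emph{admissible} for $F$ if $|d_i(F)|\geq2$. We call
$F$ \emph{sorted} if $F(i+1)\leq F(i)+1$ for all $i\in\Z$.
\end{definition}

If $s_i$ is admissible for $F$, then it is also admissible for $s_iF$.

\begin{lemma}\label{lem;sort}
Every $F\in P_\kappa$ can be made sorted by finitely many admissible
reflections.
\end{lemma}
\begin{proof}
Put $E(F)=\sum_{j=1}^n(nF(j)+\kappa j)^2\in\Z_{\geq0}$. The summand has period
$n$ in $j$, so we may sum over $[i,i+n-1]$ instead. This gives
$E(s_iF)-E(F)=2n\kappa\,d_i(F)$. If $F$ is not sorted, then $d_i(F)\leq-2$ for
some $i$, and the admissible reflection $s_i$ lowers $E$.
\end{proof}

A \emph{run} of $F$ is a maximal interval of $\Z$ along which $F$ increases in
steps of $1$. The runs partition $\Z$ and are permuted by the translation by
$n$. Each run has at most $n$ elements, because $F(i+n)<F(i)$.

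\section{Periodic skew diagrams and sorted weights}\label{sec;diagrams}

Let $m\in[1,\kappa]$, and put $\ell=\kappa-m$ and $\gamma=(m,-\ell)$. The
definitions of diagrams, tableaux and contents below are those of \cite{SV}.

\subsection{Diagrams}

We regard $(a,b)\in\Z^2$ as the box in row $a$ and column $b$, with rows
numbered downwards. We order $\Z^2$ componentwise.

\begin{definition}
A \emph{periodic skew diagram} of degree $n$ and period $\gamma$ is a subset
$\Lambda\subset\Z^2$ which is a union of $n$ orbits of $\Z\gamma$ and is
\emph{convex}: if $u\leq u'\leq u''$ and $u,u''\in\Lambda$, then
$u'\in\Lambda$.
\end{definition}

Let $\D^n_\gamma$ be the set of these diagrams, and let $\D^{*n}_\gamma$
consist of those with no empty row. Any $m$ successive rows of a diagram
contain $n$ boxes in all.

Let $\J^n_{m,\ell}$ be the set of pairs $(\lambda,\mu)$ of weakly decreasing
integer sequences, indexed by $\Z$, such that
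$$\lambda_{a+m}=\lambda_a-\ell,\qquad \mu_{a+m}=\mu_a-\ell,\qquad
\lambda_a\geq\mu_a,\qquad \sum_{a=1}^m(\lambda_a-\mu_a)=n.$$
(In \cite{SV} only the terms with $a\in[1,m]$ are recorded.) Let
$\J^{*n}_{m,\ell}$ be the subset where $\lambda_a>\mu_a$ for all $a$. Define
$\omega_m(\lambda,\mu)=((\lambda_{a-1}+1)_a,(\mu_{a-1}+1)_a)$, and put
$$\alsm=\{(a,b)\in\Z^2\mid \mu_a<b\leq\lambda_a\}.$$

\begin{lemma}\label{lem;diagram}
The map $(\lambda,\mu)\mapsto\alsm$ sends $\J^n_{m,\ell}$ into $\D^n_\gamma$.
It restricts to a bijection $\J^{*n}_{m,\ell}\to\D^{*n}_\gamma$, under which
$\omega_m$ becomes the translation by $(1,1)$.
\end{lemma}
\begin{proof}
The set $\alsm$ is convex because $\lambda$ and $\mu$ are weakly decreasing.
Conversely, row $a$ of a diagram $\Lambda\in\D^{*n}_\gamma$ occupies the
columns $[\mu_a+1,\lambda_a]$ for unique integers $\mu_a<\lambda_a$. If
$\lambda_{a+1}>\lambda_a$, convexity would put $(a,\lambda_{a+1})$ in
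$\Lambda$. If $\mu_{a+1}>\mu_a$, it would put $(a+1,\mu_a+1)$ in $\Lambda$.
Both are absurd, so $\lambda$ and $\mu$ are weakly decreasing. The rest is
immediate from the definitions.
\end{proof}

\subsection{Standard tableaux}

Let $\Lambda\in\D^n_\gamma$. A \emph{tableau} on $\Lambda$ is a bijection
$T:\Lambda\to\Z$ with $T(u+\gamma)=T(u)+n$. It is \emph{standard} if it
increases along rows and down columns. By convexity, a standard tableau
satisfies $T(u)<T(u')$ whenever $u<u'$. The group $\dot W$ acts on tableaux by
$wT=w\circ T$, and $\pi^{\pm1}$ preserves standardness. The \emph{content}
$C_T\in P_\kappa$ is defined by
$$C_T(i)=b-a\quad\text{if }T(a,b)=i.$$
It satisfies $C_{wT}=wC_T$.

A \emph{row reading tableau} numbers the boxes consecutively along each row,
taking the rows from top to bottom. Such tableaux exist, are standard, and
form a single orbit of $\langle\pi\rangle$.

\begin{lemma}\label{lem;tab}
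Let $T$ be a standard tableau on $\Lambda$, and let $i\in\Z$.

\smallskip\noindent
{\rm(i)} The integers $C_T(i)$, $C_T(i+1)$, $C_T(i+2)$ are distinct.

\smallskip\noindent
{\rm(ii)} No other standard tableau on $\Lambda$ has content $C_T$.

\smallskip\noindent
{\rm(iii)} The tableau $s_iT$ is standard if and only if $s_i$ is admissible
for $C_T$.

\smallskip\noindent
{\rm(iv)} The content $C_T$ is sorted if and only if $T$ is a row reading
tableau. In that case the runs of $C_T$ are the sets of entries of the nonempty
rows.
\end{lemma}
\begin{proof}
Two boxes on one diagonal span a square in $\Lambda$, so at least two entries
lie strictly between theirs. This proves (i). The diagonal $b-a=p$ is filled
with the finite set $C_T^{-1}(p)$ in increasing order, which proves (ii).

If the boxes of $i$ and $i+1$ are comparable, then no box lies between them,
so they are adjacent. Thus there are four possibilities:
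\begin{center}
\begin{tabular}{l|c}
position of $i+1$ relative to $i$ & $d_i(C_T)$\\ \hline
immediately to the right & $-1$\\
immediately below & $1$\\
strictly above and strictly to the right & $\leq-2$\\
strictly below and strictly to the left & $\geq2$
\end{tabular}
\end{center}
By \eqref{eq;order} and periodicity, $s_iT$ fails to be standard exactly in the
first two cases. This proves (iii). The content is sorted exactly when the
third case never occurs, that is, when the row index of $i$ is a weakly
increasing function of $i$. Since $T$ increases along rows, this means that
$T$ is a row reading tableau. Finally, $i$ and $i+1$ lie in one run exactly in
the first case. This proves (iv).
\end{proof}

\begin{corollary}\label{cor;connected}
The contents of any two standard tableaux on $\Lambda$ are connected by
admissible reflections and powers of $\pi$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem;sort} and Lemma~\ref{lem;tab}~(iii), (iv), admissible
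reflections take each of the two tableaux to a row reading tableau.
\end{proof}

\subsection{The diagram of a sorted weight}

We consider the following conditions on a subset $\mathcal S\subseteq P_\kappa$.

\smallskip\noindent
(W1) If $F\in\mathcal S$ and $s_i$ is admissible for $F$, then
$s_iF\in\mathcal S$.

\smallskip\noindent
(W2) If $F\in\mathcal S$ and $i\in\Z$, then $F(i)\neq F(i+1)$ and
$F(i)\neq F(i+2)$.

\begin{proposition}\label{pr;key}
Let $\mathcal S$ satisfy {\rm(W1)} and {\rm(W2)}, and let $F\in\mathcal S$ be
sorted. Then $F$ is the content of a row reading tableau on $\alsm$ for some
$m\in[1,\kappa]$ and $(\lambda,\mu)\in\J^{*n}_{m,\kappa-m}$.
\end{proposition}
\begin{proof}
Number the runs of $F$ from left to right as $R_a$ $(a\in\Z)$, and define
$m\geq1$ by $R_{a+m}=R_a+n$. Let $p_a,p_a+1,\dots,r_a$ be the values of $F$ on
$R_a$. We claim that
\begin{equation}\label{eq;ladder}
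p_{a+1}<p_a\qquad\text{and}\qquad r_{a+1}<r_a .
\end{equation}
Put $r=r_a$ and $p=p_{a+1}$. We have $p\leq r+1$ since $F$ is sorted,
$p\neq r+1$ since runs are maximal, and $p\neq r$ by (W2). So $p<r$. If the
first or the second inequality in \eqref{eq;ladder} fails, then $F$ takes at
consecutive integers the values
$$p,\,p+1,\,\dots,\,r,\,\mathbf p
\qquad\text{or}\qquad
\mathbf r,\,p,\,\dots,\,r-1,\,r$$
respectively. Either string is a part of a run together with one more term, so
it has at most $n+1$ terms. It cannot have $n+1$ terms, because its ends are
equal and $F(i+n)\neq F(i)$. Hence its positions are distinct modulo $n$, and
any two neighbouring terms can be exchanged by some $s_i$ without disturbing
the other terms.

In the first string, move the bold $p$ to the left past all terms that are at
least $p+2$. In the second, move the bold $r$ to the right past all terms that
are at most $r-2$. These exchanges are admissible. By (W1), some element of
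$\mathcal S$ therefore contains $p,p+1,p$ or $r,r-1,r$. This contradicts (W2),
and \eqref{eq;ladder} follows.

Now put
$$\lambda_a=r_a+a,\qquad \mu_a=p_a+a-1,\qquad \ell=\kappa-m.$$
By \eqref{eq;ladder}, $\lambda$ and $\mu$ are weakly decreasing. We have
$\lambda_{a+m}=\lambda_a-\ell$ and $\mu_{a+m}=\mu_a-\ell$; in particular
$\ell\geq0$. Since $\lambda_a-\mu_a=\sharp R_a$, the pair $(\lambda,\mu)$ lies
in $\J^{*n}_{m,\ell}$. On row $a$ of $\alsm$, the number $b-a$ takes the values
$p_a,\dots,r_a$. Filling this row with $R_a$, for every $a$, gives a row
reading tableau with content $F$.
\end{proof}

\begin{example}
Let $n=5$, $\kappa=4$ and $(F(1),\dots,F(5))=(0,-1,1,2,0)$. Applying $s_2$ and
then $s_3$ gives the sorted weight
$$\cdots\mid 3,\,4\mid \underbrace{0,\,1,\,2\mid -1,\,0}_{\text{positions }
1,\dots,5}\mid -4,\,-3,\,-2\mid\cdots .$$
Taking $R_1=[1,3]$, we read off $m=\ell=2$, $(\lambda_1,\lambda_2)=(3,2)$ and
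$(\mu_1,\mu_2)=(0,0)$.
\end{example}

\begin{proposition}\label{pr;unique}
Let $T$ and $T'$ be row reading tableaux on $\Lambda\in\D^{*n}_\gamma$ and
$\Lambda'\in\D^{*n}_{\gamma'}$. If $C_T=C_{T'}$, then $\gamma=\gamma'$ and
$\Lambda'=\Lambda+(k,k)$ for some $k\in\Z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem;tab}~(iv), the rows of either tableau list the runs of $C_T$
in order. So there is $k$ such that row $a$ of $T$ and row $a+k$ of $T'$ have
the same entries for all $a$. As the contents agree,
$T'^{-1}(i)=T^{-1}(i)+(k,k)$ for all $i$. Both assertions follow, since
$\gamma=T^{-1}(n)-T^{-1}(0)$ and likewise for $\gamma'$.
\end{proof}

\section{Semisimple representations of the double affine Hecke algebra}
\label{sec;reps}

Let $\F$ be any field, and let $q\in\F^\times$ be an element that is not a root
of $1$.

\subsection{The algebra}

We write the presentation of \cite{SV} with indices in $\Z$.

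\begin{definition}
The \emph{double affine Hecke algebra} $\HH=\HH_n(q)$ is the $\F$-algebra
generated by elements $t_i=t_{i+n}$ $(i\in\Z)$, an invertible element $\pi$, a
central invertible element $\xi$, and commuting invertible elements $x_j$
$(j\in\Z)$, subject to
\begin{gather}
x_{j+n}=\xi^{-1}x_j,\qquad \pi x_j\pi^{-1}=x_{j+1},\qquad
\pi t_i\pi^{-1}=t_{i+1},\label{eq;R1}\\
(t_i-q)(t_i+1)=0,\label{eq;R2}\\
t_ix_it_i=qx_{i+1},\qquad t_ix_j=x_jt_i\quad(j\not\equiv i,i+1),\label{eq;R3}
\end{gather}
and, if $n\geq3$,
\begin{equation}\label{eq;R4}
t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=t_jt_i\quad(j\not\equiv i\pm1).
\end{equation}
\end{definition}

Let $\F[\X]$ be the subalgebra generated by the $x_j^{\pm1}$. Put
$\bar t_i=t_i-q+1$, so that \eqref{eq;R2} reads $t_i\bar t_i=q$. Given this,
the first relation in \eqref{eq;R3} is equivalent to each of
\begin{equation}\label{eq;tx}
t_ix_i=x_{i+1}\bar t_i,\qquad x_it_i=\bar t_ix_{i+1}.
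\end{equation}
Consequently
\begin{equation}\label{eq;cross}
x_jt_i-t_ix_{s_i(j)}\in\F[\X]\qquad(i,j\in\Z).
\end{equation}
For $d\in\Z\setminus\{0\}$, put
$$B(d)=\frac{q-1}{1-q^d}.$$
The function $B$ is injective and never zero. It satisfies
\begin{equation}\label{eq;B}
B(-1)=q,\qquad B(1)=-1,\qquad B(d)+B(-d)=q-1 .
\end{equation}

\subsection{Weights of $\X$-semisimple modules}

For an $\HH$-module $M$ and $F\in P_\kappa$, put
$$M_F=\{v\in M\mid x_jv=q^{F(j)}v\text{ for all }j\in\Z\}.$$
We call $F$ a \emph{weight} of $M$ if $M_F\neq0$, and we call $M$
\emph{$\X$-semisimple} if $M=\bigoplus_{F\in P_\kappa}M_F$. In that case $\xi$
acts by $q^\kappa$, and any subspace stable under the $x_j$ is the sum of its
weight spaces. The class $\Cat$ of \cite{SV} consists of the finitely generated
$\X$-semisimple modules with finite dimensional weight spaces.

\begin{proposition}\label{pr;local}
The set of weights of an $\X$-semisimple module $M$ is stable under
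$\pi^{\pm1}$ and satisfies {\rm(W1)} and {\rm(W2)}.
\end{proposition}
\begin{proof}
We have $\pi M_F=M_{\pi F}$. Let $0\neq v\in M_F$ and $d=d_i(F)$, and write
$t_iv=\sum_Gu_G$ with $u_G\in M_G$. By \eqref{eq;cross}, $u_G=0$ unless $G$ is
$F$ or $s_iF$. The $M_F$-component of the equation
$t_ix_iv=x_{i+1}\bar t_iv$ is
$$(1-q^d)\,u_F=(q-1)\,v.$$
Hence $d\neq0$ and $u_F=B(d)v$. In particular,
\begin{equation}\label{eq;eigen}
t_iv=B(d)v\quad\text{if $s_iF$ is not a weight of $M$.}
\end{equation}
In this situation $B(d)\in\{q,-1\}$ by \eqref{eq;R2}, so $d=\pm1$. This proves
(W1).

It remains to exclude $F(i)=F(i+2)$, which can only happen for $n\geq3$. If it
holds, then each of $s_iF$ and $s_{i+1}F$ has two equal neighbouring values, so
neither is a weight. By \eqref{eq;eigen}, $t_iv=B(d)v$ and $t_{i+1}v=B(-d)v$.
The braid relation now gives $B(d)=B(-d)$, which is false.
\end{proof}

\begin{proposition}\label{pr;cyclic}
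Let $M$ be $\X$-semisimple and $v\in M_F$. Then $(\HH v)_F=\F v$.
\end{proposition}
\begin{proof}
Let $N_k$ be the span of the vectors $t_{i_h}\cdots t_{i_1}\pi^rv$ with
$0\leq h\leq k$ and $r\in\Z$, and put $N_{-1}=0$. By \eqref{eq;R1} and
\eqref{eq;cross}, each $N_k$ is stable under $\pi^{\pm1}$ and $\F[\X]$. Thus
$\HH v=\bigcup_kN_k$. Put $Q_k=N_k/N_{k-1}$. By \eqref{eq;cross}, $t_i$ induces
a map $Q_{k-1}\to Q_k$ that sends vectors of weight $G$ to vectors of weight
$s_iG$. So $Q_k$ is spanned by the classes of the vectors
$t_{i_k}\cdots t_{i_1}\pi^rv$, and such a class has weight $w_kF$, where
$$w_h=s_{i_h}\cdots s_{i_1}\pi^r\qquad(0\leq h\leq k).$$
It suffices to show that if this class is nonzero and $w_kF=F$, then $k=r=0$.

The class of $t_{i_h}\cdots t_{i_1}\pi^rv$ in $Q_h$ is then nonzero for every
$h\leq k$. So every $w_hF$ is a weight of $M$, and has no two equal
neighbouring values by (W2). By \eqref{eq;order}, the step from $w_h$ to
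$w_{h+1}$ never reverses the order of two integers at which $w_hF$ takes the
same value. Hence $w_k$ is increasing on each fibre of $F$. It also maps each
fibre onto itself, because $w_kF=F$. The fibres are finite, so $w_k=1$.

By Lemma~\ref{lem;word}, $r=0$. If $k>0$, the same lemma and \eqref{eq;R4}
allow us to rewrite $t_{i_k}\cdots t_{i_1}$ with two equal adjacent factors.
Then $t_{i_k}\cdots t_{i_1}v\in N_{k-1}$ by \eqref{eq;R2}, a contradiction.
\end{proof}

\begin{corollary}\label{cor;common}
Irreducible $\X$-semisimple modules $L$ and $L'$ with a common weight are
isomorphic.
\end{corollary}
\begin{proof}
Take nonzero vectors $v\in L_F$ and $v'\in L'_F$, and put
$N=\HH(v,v')\subseteq L\oplus L'$. By Proposition~\ref{pr;cyclic}, $N$ contains
neither $(v,0)$ nor $(0,v')$. So $N$ meets both irreducible summands in $0$.
The projections $N\to L$ and $N\to L'$ are thus injective and nonzero, and
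hence are isomorphisms.
\end{proof}

\subsection{The module of a periodic skew diagram}

Let $m\in[1,\kappa]$ and $\Lambda\in\D^n_{(m,m-\kappa)}$; empty rows are
allowed. Let $\V(\Lambda)$ be the vector space with a basis $\{v_T\}$ indexed
by the standard tableaux on $\Lambda$. For $(\lambda,\mu)\in\J^n_{m,\kappa-m}$
we write $\V(\lambda,\mu)=\V(\alsm)$. Put
$$A(\pm1)=0,\qquad A(d)=q-B(d)=\frac{1-q^{1+d}}{1-q^d}\quad(|d|\geq2).$$

\begin{theorem}\label{th;construct}
The formulas
\begin{gather*}
x_jv_T=q^{C_T(j)}v_T,\qquad \xi v_T=q^\kappa v_T,\qquad \pi v_T=v_{\pi T},\\
t_iv_T=A(d)\,v_{s_iT}+B(d)\,v_T,\qquad\text{where }d=d_i(C_T),
\end{gather*}
make $\V(\Lambda)$ an $\HH$-module. Here a term with coefficient $A(\pm1)$ is
omitted.
\end{theorem}
\begin{proof}
The formulas make sense by Lemma~\ref{lem;tab}~(i), (iii). The relations
\eqref{eq;R1} and all the commutation relations are immediate. By \eqref{eq;B},
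for every $d\neq0$ we have
$$A(d)A(-d)=(q-B(d))(1+B(d)),$$
both sides being zero for $d=\pm1$. Therefore
$$t_i^2v_T=(q-1)A(d)\,v_{s_iT}+\bigl(q+(q-1)B(d)\bigr)v_T
=(q-1)t_iv_T+qv_T,$$
which is \eqref{eq;R2}. In the equation $t_ix_iv_T=x_{i+1}\bar t_iv_T$, the
coefficients of $v_{s_iT}$ agree, and those of $v_T$ agree because
$(1-q^d)B(d)=q-1$. This gives \eqref{eq;R3} and \eqref{eq;tx}.

For $n\geq3$, it remains to show that $D=tut-utu$ vanishes, where $t=t_i$ and
$u=t_{i+1}$. The relations already checked give
\begin{align*}
tut\,x_i&=x_{i+2}\,t\bar u\bar t=x_{i+2}\bigl(tut-(q-1)(tu+q)\bigr),\\
utu\,x_i&=x_{i+2}\,\bar u\bar tu=x_{i+2}\bigl(utu-(q-1)(tu+q)\bigr).
\end{align*}
Hence $Dx_i=x_{i+2}D$. The same computation with every product reversed gives
$x_iD=Dx_{i+2}$.

Now $Dv_T$ is a combination of vectors $v_{wT}$ with
$w\in\langle s_i,s_{i+1}\rangle$. The contents $C_T(i)$, $C_T(i+1)$, $C_T(i+2)$
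are distinct, so the two relations just proved show that only the element
$w=s_is_{i+1}s_i$, which exchanges $i$ and $i+2$, can occur. Put $d=d_i(C_T)$
and $d'=d_{i+1}(C_T)$. The coefficient of $v_{wT}$ is $A(d)A(d+d')A(d')$ both
in $tut\,v_T$ and in $utu\,v_T$. Thus $Dv_T=0$.
\end{proof}

\begin{theorem}\label{th;irred}
The module $\V(\Lambda)$ is irreducible and belongs to $\Cat$. Its weights are
the contents $C_T$ of the standard tableaux, and $\V(\Lambda)_{C_T}=\F v_T$.
\end{theorem}
\begin{proof}
The description of the weight spaces follows from Lemma~\ref{lem;tab}~(ii). A
nonzero submodule is $\X$-semisimple, so some $C_T$ is one of its weights. By
Proposition~\ref{pr;local} and Corollary~\ref{cor;connected}, so is every
$C_T$. Hence the submodule contains every $v_T$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th;exhaust}
Every irreducible $\X$-semisimple module $L$ is isomorphic to
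$\V(\lambda,\mu)$ for some $m\in[1,\kappa]$ and
$(\lambda,\mu)\in\J^{*n}_{m,\kappa-m}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr;local} and Lemma~\ref{lem;sort}, $L$ has a sorted
weight. By Propositions~\ref{pr;local} and~\ref{pr;key}, it is also a weight of
such a module $\V(\lambda,\mu)$. Apply Theorem~\ref{th;irred} and
Corollary~\ref{cor;common}.
\end{proof}

\begin{theorem}\label{th;distinct}
Let $m,m'\geq1$ and $\ell,\ell'\geq0$. For $(\lambda,\mu)\in\J^{*n}_{m,\ell}$
and $(\eta,\nu)\in\J^{*n}_{m',\ell'}$, the following conditions are equivalent.

\smallskip\noindent
{\rm(a)} $\V(\lambda,\mu)\cong\V(\eta,\nu)$.

\smallskip\noindent
{\rm(b)} $(m,\ell)=(m',\ell')$, and $\widehat{\eta/\nu}=\alsm+(k,k)$ for some
$k\in\Z$.

\smallskip\noindent
{\rm(c)} $(m,\ell)=(m',\ell')$, and $(\eta,\nu)=\omega_m^k(\lambda,\mu)$ for
some $k\in\Z$.
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Lemma~\ref{lem;diagram}. Translation
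by $(k,k)$ preserves standard tableaux and their contents, so (b) implies (a).

Assume (a). The action of $\xi$ shows that $m+\ell=m'+\ell'$. The content of a
row reading tableau on $\alsm$ is a sorted weight of both modules. By
Lemma~\ref{lem;tab}~(iv), it is also the content of a row reading tableau on
$\widehat{\eta/\nu}$. Proposition~\ref{pr;unique} now gives (b).
\end{proof}

Write $\operatorname{Irr}\Cat$ for the set of isomorphism classes of
irreducible modules in $\Cat$. Lemma~\ref{lem;diagram} and
Theorems~\ref{th;irred}, \ref{th;exhaust} and~\ref{th;distinct} together give
the classification.

\begin{corollary}[\cite{Ch2,SV}]\label{cor;main}
For $n\geq2$ and $\kappa\geq1$, the maps $(\lambda,\mu)\mapsto\alsm$ and
$(\lambda,\mu)\mapsto\V(\lambda,\mu)$ induce bijections
$$\bigsqcup_{m=1}^{\kappa}\D^{*n}_{(m,m-\kappa)}/\Z(1,1)
\ \overset{\sim}{\longleftarrow}\
\bigsqcup_{m=1}^{\kappa}\J^{*n}_{m,\kappa-m}/\langle\omega_m\rangle
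\ \overset{\sim}{\longrightarrow}\ \operatorname{Irr}\Cat .$$
\end{corollary}

\begin{remark}
In \cite{SV} the characteristic of $\F$ is assumed to be different from $2$.
We have not needed this, and Theorem~\ref{th;exhaust} does not assume that the
weight spaces of $L$ are finite dimensional.
\end{remark}

\begin{remark}
As observed at the end of \cite{SV}, an involution reduces negative $\kappa$ to
positive $\kappa$. One may take $t_i\mapsto-qt_i^{-1}$, $\pi\mapsto\pi$,
$x_j\mapsto x_j^{-1}$ and $\xi\mapsto\xi^{-1}$.
\end{remark}

\begin{thebibliography}{BJS}

\bibitem[BJS]{BJS}
S.~Billey, W.~Jockusch and R.~Stanley,
\emph{Some combinatorial properties of Schubert polynomials},
J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem[Ch1]{Ch1}
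I.~Cherednik,
\emph{Special bases of irreducible representations of a degenerate affine
Hecke algebra},
Funct. Anal. Appl. \textbf{20} (1986), 76--78.

\bibitem[Ch2]{Ch2}
I.~Cherednik,
\emph{Double affine Hecke algebras and difference Fourier transforms},
Invent. Math. \textbf{152} (2003), 213--303.

\bibitem[Jo]{Jo}
V.~F.~R.~Jones,
\emph{Index for subfactors},
Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[KR]{KR}
A.~Kleshchev and A.~Ram,
\emph{Homogeneous representations of Khovanov--Lauda algebras},
J. Eur. Math. Soc. \textbf{12} (2010), 1293--1306.

\bibitem[Ma]{Ma}
E.~Manosalva,
\emph{Classification of irreducible $\mathfrak u$-diagonalizable
$H_{\ell,n}$-modules},
arXiv:2501.18446.

\bibitem[OV]{OV}
A.~Okounkov and A.~Vershik,
\emph{A new approach to representation theory of symmetric groups},
Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[Ra]{Ra}
A.~Ram,
\emph{Skew shape representations are irreducible},
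Contemp. Math. \textbf{325} (2003), 161--189; arXiv:math/0401326.

\bibitem[Ru]{Ru}
O.~Ruff,
\emph{Completely splittable representations of symmetric groups and affine
Hecke algebras},
J. Algebra \textbf{305} (2006), 1197--1211.

\bibitem[Su]{Su}
T.~Suzuki,
\emph{Classification of simple modules over degenerate double affine Hecke
algebras of type $A$},
Int. Math. Res. Not. 2003, no.~43; arXiv:math/0304474.

\bibitem[SV]{SV}
T.~Suzuki and M.~Vazirani,
\emph{Tableaux on periodic skew diagrams and irreducible representations of
the double affine Hecke algebra of type $A$},
Int. Math. Res. Not. 2005, no.~27; arXiv:math/0406617.

\bibitem[Va]{Va}
E.~Vasserot,
\emph{Induced and simple modules of double affine Hecke algebras},
Duke Math. J. \textbf{126} (2005), 251--323.

\end{thebibliography}
\end{document}
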